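# A short proof of the strong approximation theorems for the supermarket model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luczak and Norris proved three strong approximation theorems for the supermarket model: a law of large numbers with a cut-off, a jump process approximation and a diffusion approximation. Each estimates every coordinate in its own scale. We give a short proof of all three at full strength, with no localisation by stopping times. It yields a stronger, non-asymptotic statement, valid for all coordinates and with exponential tails.

## 1. Introduction

### 1.1 The model

Fix $\lambda\in(0,1)$ and an integer $d\ge2$. Customers arrive at rate $N\lambda$ at $N$ queues with rate-one exponential servers. Each joins the shortest of $d$ queues sampled with replacement. Let $X^k_t$ be the proportion of queues of length at least $k$ at time $t$.

Let $S_0$ be the set of non-increasing sequences $(x^k)_{k\ge1}$ in $[0,1]$, with the convention $x^0=1$. Put
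$$\lambda^k_+(x)=\lambda\big((x^{k-1})^d-(x^k)^d\big),\qquad \lambda^k_-(x)=x^k-x^{k+1}.$$
These rates sum to at most $2$. Let $I\subset S_0$ consist of the finitely supported sequences with values in $N^{-1}\mathbb Z$. Then $X$ is the Markov chain on $I$ whose $k$th coordinate jumps by $\pm1/N$ at rate $N\lambda^k_\pm(X)$. It starts from a non-random $x_0\in I$.

The *fluid limit* $(x_t)$ is the unique solution in $S_0$ of $\dot x^k=\lambda^k_+(x)-\lambda^k_-(x)$ starting from $x_0$ [14]. Put
$$a_0=1,\qquad a_k=\lambda a_{k-1}^d=\lambda^{1+d+\dots+d^{k-1}},\qquad n_k=Na_k .$$
For $\rho\ge1$ and $T>0$, let $S(\rho,T)$ be the set of $x_0$ such that $x^k_t\le\rho a_k$ for all $k$ and all $t\le T$.

The derivatives of the rates at $x_t$ act on sequences $y$, with $y^0=0$, by
$$L^k_+y=\lambda d\big((x_t^{k-1})^{d-1}y^{k-1}-(x^k_t)^{d-1}y^k\big),\qquad L^k_-y=y^k-y^{k+1}.$$
Write $\sum_\pm\pm A_\pm$ for $A_+-A_-$. Let $\tilde J^k_\pm$ be independent Poisson processes with intensities $N\lambda^k_\pm(x_t)$, and let $B^k_\pm$ be independent Brownian motions. Define $\tilde\gamma$ and $\gamma$ as the solutions of
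$$y^k_t=\xi^k_t+\sum_\pm\pm\int_0^tL^k_\pm y_s\,ds \tag{1}$$
with, respectively,
$$\xi^k_t=\frac1{\sqrt N}\sum_\pm\pm\Big(\tilde J^k_\pm(t)-N\int_0^t\lambda^k_\pm(x_s)\,ds\Big)
\quad\text{and}\quad
\xi^k_t=\sum_\pm\pm\int_0^t\sqrt{\lambda^k_\pm(x_s)}\,dB^k_\pm(s).$$

In both cases Doob's inequality gives $\mathbb E\sum_k\sup_{t\le T}(\xi^k_t)^2\le 8T$. The drift in (1) is uniformly bounded as an operator on $\ell^\infty$. So Picard iteration gives a unique solution that is locally bounded in $\ell^\infty$. It is adapted, $\sup_{k,\,t\le T}|y^k_t|$ is square integrable, and $\gamma$ is a centred Gaussian process. Set
$$\tilde X=x+N^{-1/2}\tilde\gamma,\qquad \bar X=x+N^{-1/2}\gamma .$$

### 1.2 Known results

Let $m=\min\{k\ge1:n_k\le(\log N)^4\}$ and $\ell=\log\log\log N$. Let $N\hat X^m$ be an $M/M/\infty$ queue started from $Nx_0^m$, with arrival rate $N\lambda(x^{m-1}_t)^d$ and service rate $1$.

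**Theorem 1** (Luczak and Norris [9, Theorems 2.1–2.3]). *There are couplings of $X$ with $\hat X^m$, with $\tilde X$ in a common filtration, and with $\bar X$, with the following property. For all $\rho\ge1$ and $T>0$ there is a constant $C$ such that each statement below holds with probability tending to $1$ as $N\to\infty$, uniformly in $x_0\in I\cap S(\rho,T)$. For all $t\le T$ and $k\le m-1$:*

*(i) $\sqrt N\,|X^k_t-x^k_t|\le C\sqrt{\ell a_k}$, and $X^m_t=\hat X^m_t$, and $X^{m+1}_t=0$;*

*(ii) $N^{3/4}|X^k_t-\tilde X^k_t|\le C\ell^{3/4}a_k^{1/4}$;*

*(iii) $N|X^k_t-\bar X^k_t|\le C\log(Na_k)$.*

In [9], $C\sqrt\ell$ and $C\ell^{3/4}$ are replaced by arbitrary sequences of larger order. That form follows at once from this one. Part (i) also gives $\sup_{k<m,\,t\le T}|X^k_t-x^k_t|/a_k\le C\sqrt\ell/(\log N)^2\to0$, the remaining assertion of [9, Theorem 2.1].

The fluid limit is due to Vvedenskaya, Dobrushin and Karpelevich [14] and Mitzenmacher [11]. Graham [5] proved a functional central limit theorem. In finite dimensions, strong Gaussian approximation is due to Kurtz [8]; see also [3, Chapter 11]. Prodhomme [12] extended it to long times, assuming that the square roots of the rates are locally Lipschitz, which fails here. There are related quantitative results for fluid limits [2, 10] and for countably many types in a weighted $\ell^1$ norm [1]. I know of no proof of Theorem 1 other than the original one.

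### 1.3 What is new

We deduce Theorem 1 from the following estimate, which appears to be new.

**Theorem 2.** *For every $N$ and $x_0\in I$ there are couplings of $X$ with $\tilde X$, in a common filtration, and with $\bar X$, with the following property. Suppose $x_0\in S(\rho,T)$, let $u\ge1$, and put $u_k=u+2\log k$. Then each bound below holds with probability at least $1-Ce^{-u}$, simultaneously for all $k\ge1$ and $t\le T$:*
$$
\begin{aligned}
\text{(a)}\quad& N|X^k_t-x^k_t|\le C\big(u_k+\sqrt{u_kn_k}\big),\\
\text{(b)}\quad& N|X^k_t-\tilde X^k_t|\le C\big(u_k+u_k^{3/4}n_k^{1/4}\big),\\
\text{(c)}\quad& N|X^k_t-\bar X^k_t|\le C\big(u_k+\log(1+n_k)\big).
\end{aligned}
$$
*The constant $C$ depends only on $d,\lambda,\rho,T$.*

The proof in [9] confines the processes near the fluid limit with eight stopping times. These involve five parameters, which must satisfy a chain of compatibility conditions. Each of its three main Gronwall arguments also needs a boundary estimate at level $m$. We need none of this, because of three changes.

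1. **Linearise first.** A crude bound that ignores the scales $a_k$ already shows that the nonlinear part of the jump rates at level $k$ is $O(u_k)$. What remains is linear with deterministic coefficients, so no confinement is needed. One Gronwall lemma then serves all three error scales.
2. **Do not truncate.** Level $k$ is allowed a failure probability of order $e^{-u}/k^2$. The cut-off plays no part in Theorem 2, and $\log\log\log N$ enters Theorem 1 only as a bound for $\log m$.
3. **Use linearised clocks.** The Brownian motions are run at the linearised rates rather than at $N\lambda^k_\pm(\bar X)$. The effect of vanishing rates then reduces to one Gaussian variance that does not involve $N$. No nonlinear function of $\bar X$ has to be estimated.

Several ideas are retained from earlier work. The coupling in (b) is that of [9], written as a thinning. Combining the Komlós–Major–Tusnády coupling with random time changes is Kurtz's method [8]. Obtaining the clocks from the Gaussian approximation through Knight's theorem is from [9]. Lemma 6 is a variant of [9, Proposition 6.1], proved here in full by a shorter arrangement of the same ingredients. No result of [9] is assumed.

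### 1.4 Results used

Besides elementary stochastic calculus, we use three classical results. They are needed only for (c), and all three are also used in [9].

**KMT coupling** ([7]; [3, Chapter 7, Corollary 5.3]). There are a constant $c_0$ and a coupling of a compensated rate-one Poisson process $Z$ with a Brownian motion $W$ such that, for all $H\ge1$ and $u\ge0$,
$$\mathbb P\Big(\sup_{s\le H}|Z(s)-W(s)|>c_0(u+\log H)\Big)\le c_0e^{-u}.$$

**Knight's theorem** [13, Chapter V, §1]. Let $M_1,M_2,\dots$ be continuous local martingales starting from $0$, with $\langle M_i,M_j\rangle=0$ for $i\ne j$. On an extension of the probability space there are independent Brownian motions $W_i$ with $M_i=W_i(\langle M_i\rangle)$. The countable case follows from the finite one, since each $W_i$ is built from $M_i$ and its own auxiliary Brownian motion.

**Time-change representation** [3, Chapter 6, §4]. Given independent rate-one Poisson processes $P^k_\pm$, the equations
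$$NX^k_t=Nx^k_0+\sum_\pm\pm P^k_\pm\Big(N\int_0^t\lambda^k_\pm(X_s)\,ds\Big)\tag{2}$$
have a unique solution, and it has the law of the chain $X$. It is built jump by jump, since in each state only finitely many rates are non-zero and their sum is at most $2N$.

## 2. Two lemmas

Fix $N$, $u\ge1$ and $x_0\in I\cap S(\rho,T)$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d,\lambda,\rho,T$. Estimates for our processes are on $[0,T]$, and time arguments are often omitted. Since $\sum_ke^{-u_k}\le2e^{-u}$, we may discard an event of probability $O(e^{-u_k})$ for each $k$.

Put
$$U=N(X-x),\qquad Q^k_\pm=N\lambda^k_\pm(X),\qquad q^k_\pm=N\lambda^k_\pm(x),\qquad R^k_\pm=Q^k_\pm-q^k_\pm-L^k_\pm U .$$
Let $M^k$ be the compensated sum of the jumps of $NX^k$. Then
$$U^k_t=M^k_t+\sum_\pm\pm\int_0^t(Q^k_\pm-q^k_\pm)\,ds,\qquad \langle M^k\rangle_t=\int_0^t(Q^k_++Q^k_-)\,ds.\tag{3}$$
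For a sequence $y$, define
$$[y]_k=\frac{a_k}{a_{k-1}}|y^{k-1}|+|y^k|+|y^{k+1}|.$$
We have
$$q^k_\pm\lesssim n_k,\qquad |L^k_\pm y|\lesssim[y]_k,\qquad |R^k_\pm|\le \frac{d^2}{N}\big((U^{k-1})^2+(U^k)^2\big).\tag{4}$$
The first two bounds follow from $x^k_t\le\rho a_k$ and $a_k=\lambda a_{k-1}^d$. The third is Taylor's formula for $z^d$ on $[0,1]$.

The first lemma is the classical line-crossing form of the exponential martingale inequality; see [4, 6].

**Lemma 3.** *Let $M$ be a martingale starting from $0$. Suppose it is either continuous or a compensated sum of jumps $\pm1$ with bounded intensities. Let $z>0$ and $v\ge0$ be constants. With probability at least $1-2e^{-z}$,*
$$|M_t|\le z+2\sqrt{zv}+(\langle M\rangle_t-v)^+\qquad\text{for all }t\ge0 .$$

*Proof.* Let $\theta=\sqrt{z/(z+v)}\le1$. Since $e^{\pm\theta}-1\mp\theta\le\theta^2$, both processes $\exp(\pm\theta M-\theta^2\langle M\rangle)$ are supermartingales. By the maximal inequality, with probability at least $1-2e^{-z}$ we have $|M_t|\le z/\theta+\theta\langle M\rangle_t$ for all $t$. Finally, $z/\theta\le z+\sqrt{zv}$ and $\theta\langle M\rangle_t\le\sqrt{zv}+(\langle M\rangle_t-v)^+$. ∎

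**Lemma 4.** *Let $w_k=u_k+u_k^\beta f(n_k)$, where $0\le\beta\le1$ and $f$ is concave and non-decreasing on $[0,\infty)$ with $f(0)=0$. Let $(y^k_t)_{k\ge1,\,t\le T}$ be bounded and measurable. If*
$$|y^k_t|\le K\Big(w_k+\int_0^t[y_s]_k\,ds\Big)\qquad\text{for all }k,t,$$
*then $|y^k_t|\le Ke^{5KT}w_k$ for all $k,t$. The same holds with every $a_k$ replaced by $1$, so that $n_k=N$.*

*Proof.* We use only that $(a_k)$ is positive and non-increasing. Concavity gives $(a_k/a_{k-1})f(n_{k-1})\le f(n_k)$. Also $f(n_{k+1})\le f(n_k)$ and $u_k\le u_{k+1}\le3u_k$. Hence $[w]_k\le5w_k$. The bounded function $F(t)=\sup_k|y^k_t|/w_k$ therefore satisfies $F(t)\le K+5K\int_0^tF(s)\,ds$. Apply Gronwall's lemma. ∎

All three bounds in Theorem 2 are weights of this form.

## 3. The fluid limit: proof of Theorem 2(a)

Let $w_k=u_k+\sqrt{u_kn_k}$. Apply Lemma 3 to each $M^k$, with $z=u_k$ and $v=\int_0^T(q^k_++q^k_-)\,ds\lesssim n_k$. Let $\mathcal E$ be the event that all the resulting bounds hold. It is determined by the path of $X$, and $\mathbb P(\mathcal E)\ge1-4e^{-u}$. On $\mathcal E$, by (3),
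$$|U^k_t|\lesssim w_k+\sum_\pm\int_0^t|Q^k_\pm-q^k_\pm|\,ds.\tag{5}$$
We use this inequality twice.

First, the rates are globally Lipschitz:
$$|Q^k_\pm-q^k_\pm|\le d\big(|U^{k-1}|+|U^k|+|U^{k+1}|\big).$$
Since $w_k\le u_k+\sqrt{u_kN}$, Lemma 4 with every $a_k$ replaced by $1$ gives $|U^k|\lesssim u_k+\sqrt{u_kN}$. Also $|U^k|\le N$. Using the first bound if $u_k\le N$ and the second otherwise, we get $(U^k)^2\lesssim u_kN$. So (4) gives
$$|R^k_\pm|\lesssim u_k\qquad\text{on }\mathcal E.\tag{6}$$

Second, (4) and (6) give $|Q^k_\pm-q^k_\pm|\lesssim[U]_k+u_k$. Insert this in (5) and apply Lemma 4 to get $|U^k|\lesssim w_k$, which is (a). ∎

Since $[w]_k\le5w_k$, we have also shown that
$$|Q^k_\pm-q^k_\pm|\lesssim w_k\qquad\text{on }\mathcal E.\tag{7}$$
The bounds (6) and (7) hold however $X$ is constructed.

## 4. The jump approximation: proof of Theorem 2(b)

Let $\Pi^k_\pm$ be independent Poisson random measures on $(0,\infty)^2$ with Lebesgue intensity. For a rate process $\alpha$, write
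$$\Pi(\alpha;t)=\Pi\{(s,z):s\le t,\ z\le\alpha_{s-}\}.$$
Construct $X$, jump by jump, and $\tilde J$ from
$$NX^k_t=Nx_0^k+\sum_\pm\pm\Pi^k_\pm(Q^k_\pm;t),\qquad \tilde J^k_\pm(t)=\Pi^k_\pm(q^k_\pm;t).\tag{8}$$
This couples $X$ and $\tilde X$ in the common filtration generated by the measures $\Pi^k_\pm$.

Let $Y=N(X-\tilde X)=U-\sqrt N\tilde\gamma$. By (1) and (3),
$$Y^k_t=D^k_t+\sum_\pm\pm\int_0^t(L^k_\pm Y+R^k_\pm)\,ds,$$
where $D^k_t=M^k_t-\sum_\pm\pm\big(\tilde J^k_\pm(t)-\int_0^tq^k_\pm\,ds\big)$.

The martingale $D^k$ jumps, by $\pm1$, exactly at the points of $\Pi^k_\pm$ that lie between $Q^k_\pm$ and $q^k_\pm$. By (7), on $\mathcal E$,
$$\langle D^k\rangle_T=\sum_\pm\int_0^T|Q^k_\pm-q^k_\pm|\,ds\le Cw_k.$$
Apply Lemma 3 with $z=u_k$ and $v=Cw_k$, and discard the exceptional events. On what remains of $\mathcal E$,
$$|D^k_t|\lesssim u_k+\sqrt{u_kw_k}\lesssim u_k+u_k^{3/4}n_k^{1/4}.$$
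With (4) and (6), this gives
$$|Y^k_t|\lesssim u_k+u_k^{3/4}n_k^{1/4}+\int_0^t[Y_s]_k\,ds.$$
Lemma 4 gives (b). ∎

## 5. The diffusion approximation: proof of Theorem 2(c)

We first allow the two processes in the KMT coupling to be read at different times.

**Lemma 5.** *In the KMT coupling, let $H,z\ge1$ and $c_1=c_0+4$. With probability at least $1-c_1e^{-z}$,*
$$|Z(s)-W(s')|\le|s-s'|+c_1(z+\log H)\qquad\text{for all }s\in[0,H],\ s'\ge0 .$$

*Proof.* For each integer $j\in[0,H]$, apply Lemma 3 with $v=0$ to $W(j+\cdot)-W(j)$. With probability at least $1-4e^{-z}$,
$$|W(j+h)-W(j)|\le h+z+\log H$$
for all such $j$ and all $h\ge0$. Taking $j=\lfloor s\wedge s'\rfloor$ gives
$$|W(s)-W(s')|\le|s-s'|+2+2(z+\log H).$$
Add the KMT bound for $|Z(s)-W(s)|$. ∎

Next we show that a rate fluctuates little where it is small.

**Lemma 6.** *For all $k\ge1$ and $t\le T$, we have $\mathbb E(L^k_\pm\gamma_t)^2\lesssim\lambda^k_\pm(x_t)$.*

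*Proof.* All rates are evaluated along $(x_t)$, and we set $\lambda^0_\pm=0$. For $j\ge0$, put
$$p^j=x^j-x^{j+1},\qquad v^j_t=\int_0^t(\lambda^j_++\lambda^j_-)\,ds .$$
Each transition $(k,\pm)$ acts on a queue of some length $j$: it is either $(j+1,+)$ or $(j,-)$. Take $c=\lambda(x^j)^{d-1}$ in the first case and $c=1$ in the second. Then $c\le1$, and the definitions give
$$cp^j\le\lambda^k_\pm\le d\,p^j,\qquad |L^k_\pm y|\le d\,c\,(|y^j|+|y^{j+1}|).\tag{9}$$
By the fluid equation and (9),
$$0\le\dot v^j+\dot v^{j+1}=\dot p^j+2(\lambda^j_-+\lambda^{j+1}_+)\le\dot p^j+4d\,p^j\le(e^{4dt}p^j)' .$$
Integrating,
$$v^j_t+v^{j+1}_t\le e^{4dT}p^j_t.\tag{10}$$

Fix $\delta>0$ and let
$$h(t)=\sup_{k,\pm}\frac{\mathbb E(L^k_\pm\gamma_t)^2}{\lambda^k_\pm(x_t)+\delta}.$$
This function is bounded on $[0,T]$. By Cauchy–Schwarz,
$$\mathbb E\Big(\int_0^tL^k_\pm\gamma_s\,ds\Big)^2\le\int_0^t(\lambda^k_\pm+\delta)\,ds\int_0^th\,ds .$$
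So (1) and the Itô isometry give
$$\mathbb E(\gamma^j_t)^2\lesssim(v^j_t+\delta)\Big(1+\int_0^th\,ds\Big)\qquad\text{for all }j\ge0.$$
Combining this with (9) and (10),
$$\mathbb E(L^k_\pm\gamma_t)^2\lesssim c^2(p^j_t+\delta)\Big(1+\int_0^th\,ds\Big)\le(\lambda^k_\pm+\delta)\Big(1+\int_0^th\,ds\Big).$$
Thus $h(t)\lesssim1+\int_0^th\,ds$. Gronwall's lemma bounds $h$ uniformly in $\delta$. Let $\delta\downarrow0$. ∎

**The coupling.** Start from the Brownian motions $B^k_\pm$, which determine $\gamma$ and $\bar X$. Define the linearised rates
$$\bar Q^k_\pm=\big(q^k_\pm+\sqrt N\,L^k_\pm\gamma\big)^+ .$$
Knight's theorem gives independent Brownian motions $W^k_\pm$ with
$$W^k_\pm\Big(\int_0^t\bar Q^k_\pm\,ds\Big)=\int_0^t\sqrt{\bar Q^k_\pm}\,dB^k_\pm .$$
Given all these processes, sample the $Z^k_\pm$ independently, each from the conditional law of $Z$ given $W=W^k_\pm$ in the KMT coupling. The pairs $(Z^k_\pm,W^k_\pm)$ are then independent copies of $(Z,W)$. Define $X$ by (2), with $P^k_\pm(s)=Z^k_\pm(s)+s$.

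Let $Y=N(X-\bar X)=U-\sqrt N\gamma$, and put
$$
\begin{aligned}
\varepsilon^k_\pm&=Q^k_\pm-q^k_\pm-\sqrt N\,L^k_\pm\gamma=L^k_\pm Y+R^k_\pm,\\
\Delta^k_\pm(t)&=Z^k_\pm\Big(\int_0^tQ^k_\pm\,ds\Big)-W^k_\pm\Big(\int_0^t\bar Q^k_\pm\,ds\Big),\\
D^k_\pm(t)&=\int_0^t\Big(\sqrt{\bar Q^k_\pm}-\sqrt{q^k_\pm}\Big)\,dB^k_\pm .
\end{aligned}
$$
By (1) and (2),
$$Y^k_t=\sum_\pm\pm\Big(\int_0^t\varepsilon^k_\pm\,ds+\Delta^k_\pm(t)+D^k_\pm(t)\Big).\tag{11}$$
We bound the three terms on $\mathcal E$. Each event we discard concerns only $X$, only $(Z,W)$, or only $B$. So no common filtration is needed.

**The first term.** By (4) and (6), $|\varepsilon^k_\pm|\lesssim[Y]_k+u_k$.

**The second term.** By (4) and (7), $\int_0^TQ^k_\pm\,ds\le H_k:=C(n_k+u_k)$, for a suitable $C\ge1$. Since $Q^k_\pm\ge0$, we have $|Q^k_\pm-\bar Q^k_\pm|\le|\varepsilon^k_\pm|$. Apply Lemma 5 with $H=H_k$ and $z=u_k$. After discarding its exceptional event,
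$$|\Delta^k_\pm(t)|\lesssim u_k+\log(1+n_k)+\int_0^t|\varepsilon^k_\pm|\,ds .$$

**The third term.** Let $\zeta_t=L^k_\pm\gamma_t/\sqrt{\lambda^k_\pm(x_t)}$. At times when the denominator vanishes, the numerator vanishes almost surely by Lemma 6, and we put $\zeta_t=0$. By the same lemma, $\zeta_t$ is a centred Gaussian variable with variance at most a constant $\sigma^2$.

For $q>0$ we have $|\sqrt{(q+y)^+}-\sqrt q|\le|y|/\sqrt q$. Hence $\langle D^k_\pm\rangle_T\le\int_0^T\zeta_t^2\,dt$ almost surely. By Jensen's inequality,
$$\mathbb E\exp\Big(\frac{\langle D^k_\pm\rangle_T}{4\sigma^2T}\Big)\le\frac1T\int_0^T\mathbb E\,e^{\zeta_t^2/(4\sigma^2)}\,dt\le\sqrt2 .$$
Apply Markov's inequality, and Lemma 3 with $z=u_k$ and $v=0$. Outside an event of probability at most $4e^{-u_k}$,
$$|D^k_\pm(t)|\le u_k+\langle D^k_\pm\rangle_T\le(1+4\sigma^2T)\,u_k\qquad\text{for all }t\le T.$$

Inserting the three bounds in (11) gives
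$$|Y^k_t|\lesssim u_k+\log(1+n_k)+\int_0^t[Y_s]_k\,ds .$$
Lemma 4 gives (c). Neither coupling depends on $\rho$, $T$ or $u$, so Theorem 2 is proved. ∎

## 6. Proof of Theorem 1

Let $N$ be large, so that $m\ge2$ and $\ell\ge1$. Apply Theorem 2 with $u=\ell$. The failure probability $Ce^{-\ell}$ tends to $0$.

**Levels below $m$.** From $1<n_{m-1}\le N\lambda^{d^{m-2}}$ we get $m\lesssim\log\log N$. Hence $u_k\lesssim\ell$ for all $k\le m$. For $k\le m-1$ we also have $\ell\le\log n_k\le n_k$. The bounds (a), (b) and (c) therefore become
$$C\sqrt{\ell n_k},\qquad C\ell^{3/4}n_k^{1/4},\qquad C\log n_k .$$
These are the three inequalities of Theorem 1.

**Levels $m$ and $m+1$.** The integer $Nx_0^{m+1}$ is at most $\rho n_{m+1}\le\rho n_m^2/N<1$, so it is zero. Use the construction (8). Put $\hat q=N\lambda(x^{m-1})^d$ and define the $M/M/\infty$ queue by
$$N\hat X^m_t=Nx_0^m+\Pi^m_+(\hat q;t)-\Pi^m_-(N\hat X^m;t).\tag{12}$$

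Let $J_t$ count the points up to time $t$ of two kinds: those of $\Pi^{m+1}_+$ below $Q^{m+1}_+$, and those of $\Pi^m_+$ between $Q^m_+$ and $\hat q$. Suppose $J_T=0$. Then $X^{m+1}=0$ on $[0,T]$, so $Q^m_-=NX^m$. Thus $X^m$ solves (12), and $X^m=\hat X^m$ on $[0,T]$. It remains to show that $\mathbb P(J_T\ge1)\to0$.

On $\mathcal E$, bound (a) gives
$$NX^m\lesssim(\log N)^4,\qquad |U^{m-1}|\lesssim\sqrt{\ell n_{m-1}},\qquad X^{m-1}\lesssim a_{m-1}.$$
So on $\mathcal E$ the intensity of $J$ is at most
$$2N(X^m)^d+N\big|(X^{m-1})^d-(x^{m-1})^d\big|\lesssim\frac{(\log N)^8}{N}+a_{m-1}^{d-1}\sqrt{\ell n_{m-1}} .$$
The last term equals $\sqrt{\ell N}\,(a_m/\lambda)^{1-1/(2d)}$, and $a_m\le(\log N)^4/N$. Hence, on $\mathcal E$, the continuous compensator $A$ of $J$ satisfies
$$A_T\le\eta:=C(\log N)^5N^{-(1-1/d)/2}.$$
It follows that
$$\mathbb P(\{J_T\ge1\}\cap\mathcal E)\le\mathbb E\int_0^T\mathbf 1_{\{A_s\le\eta\}}\,dJ_s=\mathbb E\int_0^T\mathbf 1_{\{A_s\le\eta\}}\,dA_s\le\eta\to0 .$$
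All bounds are uniform in $x_0\in I\cap S(\rho,T)$. This proves Theorem 1. ∎

## References

1. A. D. Barbour and M. J. Luczak, Central limit approximations for Markov population processes with countably many types. arXiv:1201.5538 (2012).
2. R. W. R. Darling and J. R. Norris, Differential equation approximations for Markov chains. *Probab. Surveys* **5** (2008), 37–79.
3. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*. Wiley, 1986.
4. D. A. Freedman, On tail probabilities for martingales. *Ann. Probab.* **3** (1975), 100–118.
5. C. Graham, Functional central limit theorems for a large network in which customers join the shortest of several queues. *Probab. Theory Related Fields* **131** (2005), 97–120.
6. S. R. Howard, A. Ramdas, J. McAuliffe and J. Sekhon, Time-uniform Chernoff bounds via nonnegative supermartingales. *Probab. Surveys* **17** (2020); arXiv:1808.03204.
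7. J. Komlós, P. Major and G. Tusnády, An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** (1975), 111–131.
8. T. G. Kurtz, Strong approximation theorems for density dependent Markov chains. *Stochastic Process. Appl.* **6** (1978), 223–240.
9. M. J. Luczak and J. R. Norris, Strong approximation for the supermarket model. *Ann. Appl. Probab.* **15** (2005), 2038–2061; arXiv:math/0405183. Numbering and comparisons refer to the 2004 preprint.
10. M. J. Luczak and J. R. Norris, Averaging over fast variables in the fluid limit for Markov chains: application to the supermarket model with memory. *Ann. Appl. Probab.* **23** (2013), 957–986.
11. M. Mitzenmacher, *The Power of Two Choices in Randomized Load Balancing*. PhD thesis, Berkeley, 1996.
12. A. Prodhomme, Strong Gaussian approximation of metastable density-dependent Markov chains on large time scales. arXiv:2010.06861 (2020).
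13. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*. Springer, 1991.
14. N. D. Vvedenskaya, R. L. Dobrushin and F. I. Karpelevich, Queueing system with selection of the shortest of two queues: an asymptotic approach. *Probl. Inf. Transm.* **32** (1996), 15–27.
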